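# Local CR maps between rigid polynomial hypersurfaces are projective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monti and Morbidelli proved that every local CR map of a generalized ellipsoid Im w = Σ|z_j|^{2m_j} is a composition of affine maps and at most one inversion. We extend this classification to maps between hypersurfaces Im w = P(z) and Im w = P′(z), where P and P′ are arbitrary real polynomials and the source has one strictly pseudoconvex point. No homogeneity, symmetry or decoupling is assumed. More generally, every local equivalence between holomorphically nondegenerate hypersurfaces of this form is induced by a projective equivalence of hyperquadrics. We deduce an Alexander-type extension theorem, and we reduce the biholomorphic equivalence of pseudoconvex rigid polynomial domains of finite type to polynomial equivalence.

## 1. Introduction

For a real polynomial $P$ on $\mathbb C^n$, $n\ge1$, put
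$$M_P=\{(z,w)\in\mathbb C^n\times\mathbb C:\operatorname{Im}w=P(z)\},\qquad \Omega_P=\{\operatorname{Im}w>P(z)\}.$$
A *local equivalence* $M_P\to M_{P'}$ is a germ of a biholomorphism of $\mathbb C^{n+1}$, at any point of $M_P$, that sends $M_P$ into $M_{P'}$.

### Previous results

Monti and Morbidelli [MM] consider
$$P=|z_1|^{2m_1}+\dots+|z_k|^{2m_k}+|z_0|^2,\qquad z_j\in\mathbb C^{n_j},\tag{1}$$
with integers $m_j,n_j\ge2$ for $j\ge1$. Their main theorem says that every CR diffeomorphism between connected open subsets of the strictly pseudoconvex part of $M_P$ has the form
$$\psi\circ\delta_r\circ J\circ\phi_a.\tag{2}$$
Here $\phi_a$ is a Heisenberg translation, $J$ is the identity or the inversion, $\delta_r$ is a dilation, and $\psi$ is a block unitary map followed by a translation. This recovers the extension theorem of Dini and Selvaggi Primicerio [DS] for these domains, which generalizes Alexander's theorem for the ball [Al].

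The strongest related results known to me are the following.

- Ellipsoids with one-dimensional blocks are treated in [LS, ES]. Maps between ellipsoids of different dimensions are classified, under dimension restrictions, in [ES, Ha].
- For general holomorphically nondegenerate $M_P$, local equivalences are algebraic [W1, BR]. Hsiao, Huang and Li [HHL, §4] prove a rationality theorem when the target is a sphere.
- Embeddings of a hypersurface into a hyperquadric are rigid when the codimension is small compared with $n$ [EHZ].
- For weighted homogeneous $P$, the infinitesimal automorphisms at the origin are studied in [KMZ, KK]. Kolář and Meylan [KM] relate nonlinear ones to symmetries of hyperquadrics, for models in $\mathbb C^3$ and for homogeneous models.
- Global biholomorphisms of $\Omega_P$ are studied by Oeljeklaus [Oe] for $n=1$, and by Coupet and Pinchuk [CP] for weighted homogeneous $P$. Branch loci of proper maps are described in [CO].

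I know of no previous classification of local equivalences for general $P$.

### Normalization

A change $w\mapsto w+g(z)$, with $g$ a polynomial, removes the pluriharmonic terms of $P$. Diagonalizing the Hermitian matrix of the remaining coefficients gives
$$P(z)=\langle F(z),F(z)\rangle.$$
Here $\langle\,,\rangle$ is a nondegenerate, possibly indefinite, Hermitian form on $\mathbb C^N$, linear in the first slot. The map $F:\mathbb C^n\to\mathbb C^N$ is a holomorphic polynomial map, and $1,F_1,\dots,F_N$ are linearly independent. Define
$$X=\text{Zariski closure of }F(\mathbb C^n),\qquad L=\{a\in\mathbb C^N:X+\mathbb Ca=X\}.$$
We call $X$ a *cone with vertex* $c$ if it is invariant under all complex dilations centred at $c$. Replacing $F$ by $F-c$ changes $P$ only by pluriharmonic terms. We therefore always assume that **if $X$ is a cone, then $0$ is a vertex**.

Call $P$ *nondegenerate* if $\dim X=n$. This holds if the Levi form is nondegenerate at one point, or if $M_P$ contains no complex curve.

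Put $\Phi(z,w)=(F(z),w)$ and $\widehat\Phi=(1,\Phi)$. Give $\mathbb C^{N+2}$ the nondegenerate Hermitian form
$$[\xi,\xi]=\langle Z,Z\rangle-\operatorname{Im}(w\bar s),\qquad \xi=(s,Z,w),$$
so that $[\widehat\Phi,\widehat\Phi]=P-\operatorname{Im}w$. Let $Y$ be the Zariski closure of $\mathbb C\cdot\widehat\Phi(\mathbb C^{n+1})$. Its slice $s=1$ is $X\times\mathbb C$. Primes denote the corresponding objects for $P'$.

### New results

**Theorem 1 (linearization).** *Let $P,P'$ be nondegenerate and let $f:M_P\to M_{P'}$ be a local equivalence. There are a linear isomorphism $A:\mathbb C^{N+2}\to\mathbb C^{N'+2}$, a sign $\varepsilon=\pm1$ and a nonvanishing holomorphic germ $h$ such that*
$$[A\xi,A\xi]'=\varepsilon[\xi,\xi],\qquad AY=Y',\qquad \widehat\Phi'\circ f=h\,A\widehat\Phi.\tag{3}$$
*Conversely, every $A$ with the first two properties comes from a local equivalence at each point of a dense open subset of $M_P$.*

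There is no restriction on $N-n$ or on the Levi signature. In particular, the rank $N$ and the unordered signature of $\langle\,,\rangle$ are local CR invariants.

For the classification, we use three kinds of maps on $\mathbb C^N\times\mathbb C$:
$$\phi_{a,t}(Z,w)=\big(Z+a,\;w+t+2i\langle Z,a\rangle+i\langle a,a\rangle\big),\quad t\in\mathbb R,$$
$$I(Z,w)=(Z/w,-1/w),\qquad D_B(Z,w)=(BZ,\mu w).$$
Here $B$ is a *similarity*: a linear isomorphism with $\langle BZ,BZ\rangle'=\mu\langle Z,Z\rangle$ for a real $\mu\ne0$.

**Theorem 2 (classification).** *Let $P,P'$ be nondegenerate. Suppose that the Levi form of $M_P$ is semidefinite on some nonempty open set, or that $M_P$ contains no complex curve. Then every local equivalence $f:M_P\to M_{P'}$ satisfies*
$$\Phi'\circ f=\phi_{b,t'}\circ D_B\circ J\circ\phi_{a,t}\circ\Phi,\tag{4}$$
*where $a\in L$, $BX+b=X'$, and either $J=\mathrm{id}$, or $X$ is a cone and $J=I$. All such data occur. In particular:*

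1. *A local equivalence exists if and only if $X'=BX+b$ for a similarity $B$ and a vector $b$.*
2. *If $X$ is not a cone, then $f(z,w)=(\varphi(z),\mu w+g(z))$, where $g$ is a polynomial and $F'\circ\varphi=BF+b$.*

The theorem of [MM] is the case where $P=P'$ is given by (1); see §5.

If $F$ is proper, it lifts to a finite map $\widetilde F$ onto the normalization $\widetilde X$ of $X$. We call $F$ *unbranched* if $\widetilde F$ is a local biholomorphism outside an algebraic set of codimension at least 2. Weighted homogeneity always refers to real dilations with positive weights.

**Theorem 3 (extension).** *Let $P,P'$ be plurisubharmonic, with $F,F'$ proper.*

*(a) If $F'$ is unbranched, every local equivalence extends to a proper holomorphic map $\Omega_P\to\Omega_{P'}$. If $F$ is also unbranched, the extension is biholomorphic.*

*(b) If $P'$ is weighted homogeneous and $F'$ is not unbranched, then for a suitable such $P$ some local equivalence has no holomorphic extension to $\Omega_P$.*

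For example, $F$ is proper and unbranched if $P$ is weighted homogeneous, $M_P$ contains no complex curve, and $\{\det(P_{j\bar k})=0\}$ contains no complex hypersurface. For (1), the last condition is exactly the hypothesis $n_j\ge2$.

**Theorem 4 (global maps).** *Let $P,P'$ be plurisubharmonic, and suppose that $M_P$ and $M_{P'}$ contain no complex curve.*

*(a) Every proper holomorphic map $\Omega_P\to\Omega_{P'}$ satisfies (4). If $X$ is not a cone, the map is polynomial.*

*(b) The domains are biholomorphic if and only if $P'\circ\varphi-\mu P$ is pluriharmonic for some polynomial automorphism $\varphi$ of $\mathbb C^n$ and some $\mu>0$.*

Section 8 proves the analogue of Theorem 1 for hypersurfaces $|w|^2=Q(z)$, which generalize the bounded realization of the ellipsoid. Non-polynomial $P$ and maps between different dimensions are not treated.

The use of Segre varieties, and of hyperquadrics attached to algebraic hypersurfaces, goes back to Webster [W1, W2]. The new ingredient is Lemma 5: the complexification of $M_P$ stays irreducible when the holomorphic and antiholomorphic variables are replaced by arbitrary finite covers.

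## 2. Quoted results

Besides standard facts on algebraic and analytic varieties, we use the following.

**(A) Regularity and algebraicity** [BHR, BR]. Let $M,M'\subset\mathbb C^{n+1}$ be real algebraic hypersurfaces, with $M$ connected and holomorphically nondegenerate. A smooth CR diffeomorphism between open subsets of $M$ and $M'$ extends holomorphically to a neighbourhood. A local biholomorphism sending $M$ into $M'$ is algebraic.

This applies to $M_P$ when $P$ is nondegenerate. Indeed, the vectors $\partial^\beta F(z)$, $\beta\neq0$, span $\mathbb C^N$. Hence the covectors
$$\bar\partial^\beta\partial P=\langle dF,\partial^\beta F\rangle,\qquad\beta\ne0,$$
have common kernel $\ker dF_z$, which is zero for generic $z$. So $M_P$ is finitely nondegenerate at generic points, and therefore holomorphically nondegenerate [BER, Ch. XI]. In particular, our theorems cover all smooth local CR diffeomorphisms.

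**(B) Bertini's theorem** [Sh, II.6]. Let $q$ be a nonconstant regular function on an irreducible complex variety $\Gamma$. If $\mathbb C(q)$ is algebraically closed in $\mathbb C(\Gamma)$, then all but finitely many fibres of $q$ are irreducible.

**(C) Rosenlicht's lemma** [Ro]. A nowhere vanishing regular function on a product of irreducible varieties $\Gamma_1\times\Gamma_2$ has the form $u_1(\gamma_1)u_2(\gamma_2)$.

**(D) The Coupet–Pinchuk theorem** [CP]; see also [CO]. Under the hypotheses of Theorem 4, every proper holomorphic map $\Omega_P\to\Omega_{P'}$ is algebraic. This is used only in §7.

## 3. The irreducibility lemma

Write $P(z,\zeta)$ for the polynomial obtained by replacing $\bar z$ with an independent variable $\zeta$. For $x=(z,w)$ and $y=(\zeta,\omega)$, put
$$r(x,y)=P(z,\zeta)-\frac{w-\omega}{2i},\qquad \ell_\zeta(x)=w-2iP(z,\zeta).$$
Then $r(x,y)=0$ if and only if $\ell_\zeta(x)=\omega$.

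**Lemma 5.** *Suppose $P$ is not pluriharmonic. Let $\Gamma_1,\Gamma_2$ be smooth irreducible varieties, and let $\pi_j:\Gamma_j\to\mathbb C^{n+1}$ be regular maps that are local biholomorphisms. Then*
$$\mathcal M=\{(\gamma_1,\gamma_2):r(\pi_1\gamma_1,\pi_2\gamma_2)=0\}$$
*is irreducible.*

*Proof.* Choose an algebraic hypersurface $\Sigma$ such that $\pi_1$ is a finite covering over $\mathcal U=\mathbb C^{n+1}\setminus\Sigma$. Call $\zeta$ *good* if $\ell_\zeta$ takes every value $c\in\mathbb C$ at some point of $\mathcal U$ where $d\ell_\zeta\neq0$.

**Step 1. The good $\zeta$ are Zariski dense.**

The differential $d\ell_\zeta$ never vanishes. So if $\zeta$ is not good, some graph $w=c+2iP(z,\zeta)$ is a component of $\Sigma$.

Let $w=g_1(z),\dots,w=g_p(z)$ be the components of $\Sigma$ that are graphs of polynomials. Then $\zeta$ lies in one of the algebraic sets
$$\{\zeta:\ 2i\,d_zP(\cdot,\zeta)\equiv dg_j\}.$$
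Each of these is a proper subset of $\mathbb C^n$. Otherwise $d_zP$ would be independent of $\zeta$, and $P$ would be pluriharmonic.

**Step 2. If $\zeta$ is good and $\ell=\ell_\zeta$, then $\mathbb C(\ell)$ is algebraically closed in $\mathbb C(\Gamma_1)$.**

We regard $\mathbb C(z,w)$ as a subfield of $\mathbb C(\Gamma_1)$ through $\pi_1$. The argument is a version of the principle in [No, Lemma 1.5].

Let $u\in\mathbb C(\Gamma_1)$ be algebraic over $\mathbb C(\ell)$. After multiplying $u$ by a nonzero polynomial in $\ell$, we may assume that its monic minimal polynomial $m(\ell,S)$ lies in $\mathbb C[\ell][S]$. Since $\Gamma_1$ is smooth, hence normal, $u$ is regular.

The field $\mathbb C(z,w)=\mathbb C(\ell)(z)$ is purely transcendental over $\mathbb C(\ell)$, so $m$ remains irreducible over it. The characteristic polynomial of $u$ over $\mathbb C(z,w)$ is therefore a power of $m$:
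$$\prod_{\pi_1(\gamma)=x}\big(S-u(\gamma)\big)=m(\ell(x),S)^d,\qquad x\in\mathcal U.\tag{5}$$

Fix $c\in\mathbb C$. Since $\zeta$ is good, there is a small holomorphic disc $t\mapsto x(t)\in\mathcal U$, defined near $t=c$, with $\ell(x(t))=t$. Lift this disc to all sheets of the covering. By (5), all roots of $m(t,\cdot)$ are given by holomorphic functions of $t$ near $c$.

This holds for every $c\in\mathbb C$. By the monodromy theorem, the roots are entire functions. They are algebraic, so they are polynomials. Hence $u\in\mathbb C[\ell]$.

**Step 3. Conclusion.**

Since $\partial r/\partial w\ne0$, the variety $\mathcal M$ is smooth and its projection to $\Gamma_2$ is a submersion. Its irreducible components are therefore disjoint, and each dominates $\Gamma_2$.

Suppose there are at least two components. Then the fibres of $\mathcal M\to\Gamma_2$ are disconnected over a nonempty Zariski open set $V$. The image $\pi_2(V)$ contains a nonempty Zariski open subset of $\mathbb C^{n+1}$. By Step 1, there is a good $\zeta$ such that $(\zeta,\omega)\in\pi_2(V)$ for all but finitely many $\omega$.

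The corresponding fibres are the level sets $\{\ell_\zeta\circ\pi_1=\omega\}$. By Step 2 and (B), all but finitely many of them are irreducible. This is a contradiction. ∎

## 4. Proof of Theorem 1

Let $f$ be defined near $x_0\in M_P$, and put $\bar f(y)=\overline{f(\bar y)}$. Two real analytic defining functions of a hypersurface differ by a nonvanishing factor. Complexifying this relation gives
$$r'(f(x),\bar f(y))=\lambda(x,y)\,r(x,y).\tag{6}$$
Here $\lambda$ is holomorphic and nonvanishing near $(x_0,\bar x_0)$, and $\lambda(x_1,\bar x_2)=\overline{\lambda(x_2,\bar x_1)}$. We first show that $\lambda$ is a product of a function of $x$ and a function of $y$.

By (A), the Zariski closure of the graph of $f$ is an irreducible variety of dimension $n+1$. Let $\Gamma$ be the nonempty Zariski open set of its smooth points at which both projections $\pi,\pi'$ to $\mathbb C^{n+1}$ are local biholomorphisms. Outside a proper analytic subset, the graph of $f$ is an open subset of $\Gamma$.

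Let $\bar\Gamma$ be the complex conjugate variety, with projections $\bar\pi,\bar\pi'$. On $\Gamma\times\bar\Gamma$ consider the regular functions
$$R=r\circ(\pi\times\bar\pi),\qquad R'=r'\circ(\pi'\times\bar\pi').$$
Their differentials never vanish, and their zero sets are irreducible by Lemma 5.

Take $x\in M_P$ near $x_0$ with $(x,f(x))\in\Gamma$. By (6), the two zero sets agree near the point corresponding to $(x,\bar x)$, and both contain it. By irreducibility they are equal. Thus $R'/R$ is a nowhere vanishing regular function on $\Gamma\times\bar\Gamma$.

By (C), we have
$$\lambda(x,y)\lambda(x_1,y_1)=\lambda(x,y_1)\lambda(x_1,y)$$
for generic arguments, and hence for all arguments near the base point. Put
$$\varepsilon=\operatorname{sign}\lambda(x_0,\bar x_0),\qquad h(x)=\frac{\lambda(x,\bar x_0)}{|\lambda(x_0,\bar x_0)|^{1/2}}.$$
Then $\lambda(x_1,\bar x_2)=\varepsilon h(x_1)\overline{h(x_2)}$.

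Set $v=h\widehat\Phi$ and $v'=\widehat\Phi'\circ f$. Equation (6) becomes
$$[v'(x_1),v'(x_2)]'=\varepsilon[v(x_1),v(x_2)].\tag{7}$$

We finish with the classical Gram matrix argument, as used by Calabi and D'Angelo. The components of $v$ are linearly independent, so its values span $\mathbb C^{N+2}$. Likewise, the values of $v'$ span $\mathbb C^{N'+2}$. Both forms are nondegenerate, so (7) gives
$$\sum c_jv(x_j)=0\iff\sum c_jv'(x_j)=0.$$
Hence $Av(x)=v'(x)$ defines a linear isomorphism, which multiplies the form by $\varepsilon$. Taking Zariski closures gives $AY=Y'$. This proves (3).

Conversely, let $A$ have the first two properties in (3), and let $T$ be the linear fractional map it induces on the chart $s=1$. Then $T\circ\Phi$ is a dominant rational map to $X'\times\mathbb C$. Outside a proper algebraic subset, it is a local biholomorphism into the smooth open set over which $\Phi'$ is a covering. Composing with a local inverse of $\Phi'$ gives a local biholomorphism $f$ satisfying (3). It sends $M_P$ into $M_{P'}$ because $A$ preserves null vectors. ∎

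## 5. Proof of Theorem 2

**Step 1. $L$ contains no nonzero null vector.**

Let $a\in L$ satisfy $\langle a,a\rangle=0$. At a generic $z$, the map $F$ is a local biholomorphism onto $X$, and $a\in T_{F(z)}X$.

The Levi form is the pullback of $\langle\,,\rangle$ by $dF$. A null vector of a semidefinite form lies in its kernel. So if the Levi form is semidefinite on an open set, then $\langle dF,a\rangle=0$ there. Thus $\langle F,a\rangle$ is constant, which forces $a=0$.

Suppose instead that $M_P$ contains no complex curve. For generic $(z,w)\in M_P$, put $Z=F(z)$. The curve
$$\tau\mapsto\big(Z+\tau a,\;w+2i\tau\langle a,Z\rangle\big)$$
lies in $X\times\mathbb C$ and in the hyperquadric $\operatorname{Im}w=\langle Z,Z\rangle$. It lifts locally to $M_P$, so again $a=0$.

**Step 2. The vertex space.**

Let $W=\{v:Y+\mathbb Cv=Y\}$. This is a linear subspace containing the null vector $e=(0,0,1)$. Add multiples of a vector to $(1,Z,w)\in Y$ and rescale to $s=1$. This shows that
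$$(0,a,c)\in W\iff a\in L,$$
$$(1,a,c)\in W\iff X\text{ is a cone with vertex }a.$$

Let $A$ be given by Theorem 1, and let $T$ be the induced linear fractional map. Since $AW=W'$, the vector $v=A^{-1}e'$ is a null vector in $W$.

**Step 3. The case where the first coordinate of $v$ is zero.**

By Steps 1 and 2, $v\in\mathbb Ce$. So $A$ maps $\mathbb Ce$ to $\mathbb Ce'$, and it maps $e^\perp=\{s=0\}$ to $\{s'=0\}$. Therefore
$$T(Z,w)=(BZ+b,\ \kappa w+l(Z))$$
with $l$ affine. Moreover, for some real $\mu\ne0$,
$$\operatorname{Im}(\kappa w+l(Z))-\langle BZ+b,BZ+b\rangle'=\mu\big(\operatorname{Im}w-\langle Z,Z\rangle\big).$$
Comparing terms shows that $\kappa=\mu$, that $B$ is a similarity with multiplier $\mu$, and that
$$l(Z)=t'+2i\langle BZ,b\rangle'+i\langle b,b\rangle',\qquad t'\in\mathbb R.$$
Thus $T=\phi_{b,t'}\circ D_B$. The equality $AY=Y'$ gives $BX+b=X'$.

In this case, write $f=(\varphi,f_{n+1})$. Then $F'\circ\varphi=BF+b$ does not depend on $w$. Since $dF'$ is generically injective, $\varphi$ does not depend on $w$ either. So $f$ has the form stated in assertion 2.

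**Step 4. The remaining case.**

Rescale $v$ so that $v=(1,-a,c)$. By Step 2, $X$ is a cone. Our normalization gives $(1,0,0)\in W$, and hence $a\in L$.

Since $v$ is null, $\operatorname{Im}c=\langle a,a\rangle$. With $t=-\operatorname{Re}c$, we get $\phi_{a,t}(-a,c)=(0,0)$. The inversion is induced by the isometry $(s,Z,w)\mapsto(w,Z,-s)$, which sends $(1,0,0)$ to $-e$.

So $I\circ\phi_{a,t}$ is induced by an isometry that preserves $Y$ and sends $\mathbb Cv$ to $\mathbb Ce$. Applying the computation of Step 3 to $T\circ(I\circ\phi_{a,t})^{-1}$ gives (4). All data occur, by the converse part of Theorem 1. ∎

### The case of ellipsoids

Let $P=\sum|z_j|^{2m_j}$ with arbitrary integers $m_j,n_j\ge1$. Number the blocks with $m_j,n_j\ge2$ as $1,\dots,k$. Collect the other blocks into one vector $z_0\in\mathbb C^l$, using $z_j^{m_j}$ in place of $z_j$ when $n_j=1$.

**Corollary 6.** *Two such hypersurfaces in $\mathbb C^{n+1}$ are locally equivalent if and only if their lists $(n_j,m_j)_{1\le j\le k}$ agree up to order. In the variables $(z_1,\dots,z_k,z_0,w)$, every local equivalence has the form (2).*

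*Proof.* Take $F=(z_1^{\otimes m_1},\dots,z_k^{\otimes m_k},z_0)$. Then $X=C_1\times\dots\times C_k\times\mathbb C^l$. Each Veronese cone $C_j$ spans $S^{m_j}\mathbb C^{n_j}$ and is singular exactly at $0$.

The components of $\operatorname{Sing}X$ have affine spans $\{Z_j=0\}$. The map $Z\mapsto BZ+b$ carries these subspaces to the corresponding ones for $X'$. Hence $k=k'$, $b\in\mathbb C^{l'}$, and $B$ maps $\mathbb C^l$ onto $\mathbb C^{l'}$. Taking orthogonal complements, $B$ maps each $C_j$ onto some $C'_{\sigma(j)}$. The same argument for translations gives $L=\mathbb C^l$.

The dimensions of $C_j$ and of its span determine $n_j$ and $m_j$, so the lists agree.

Write $B=\rho U$, with $\rho>0$ and $U$ unitary. On $C_j$, the map $U$ induces an automorphism of $\mathbb P^{n_j-1}$. Hence
$$U(z^{\otimes m_j})=c(z)(U_jz)^{\otimes m_j}$$
for a linear map $U_j$ and a holomorphic function $c$ on $\mathbb P^{n_j-1}$. The function $c$ is constant, and we absorb it into $U_j$. Comparing norms shows that $U_j$ is unitary.

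Thus the right side of (4) is $\Phi'$ composed with a map of the form (2). Finally, $z^{\otimes m}$ determines $z$ up to a root of unity, which can also be absorbed into $U_j$. The converse is clear. ∎

## 6. Proof of Theorem 3

**Part (a).** Put
$$\mathcal D=\{(Z,w)\in X\times\mathbb C:\operatorname{Im}w>\langle Z,Z\rangle\},$$
so that $\Omega_P=\Phi^{-1}(\mathcal D)$. Write (4) as $\Phi'\circ f=T\circ\Phi$.

The two Hermitian forms are positive semidefinite and nonzero on the generic tangent spaces of $X$ and $X'$. Hence $\mu>0$.

If $X$ is a cone, then $Z\in T_ZX$ at smooth points, so $\langle Z,Z\rangle\ge0$ on $X$. Thus $w\ne0$ on $\mathcal D$, and $I$ is an automorphism of $\mathcal D$. In all cases, $T:\mathcal D\to\mathcal D'$ is biholomorphic.

The maps $G=T\circ\Phi:\Omega_P\to\mathcal D'$ and $\Phi':\Omega_{P'}\to\mathcal D'$ are proper and surjective, with finite fibres. They lift to finite maps $\widetilde G,\widetilde\Phi'$ onto the normalization of $\mathcal D'$. Since $F'$ is unbranched, $\widetilde\Phi'$ is a holomorphic covering over the complement of an analytic set $E$ of codimension at least 2.

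The set $\widetilde G^{-1}(E)$ also has codimension at least 2, and $\Omega_P$ is contractible. So $\Omega_P\setminus\widetilde G^{-1}(E)$ is simply connected.

Near a generic point of $\Omega_P$ in the domain of $f$, we have $\widetilde\Phi'\circ f=\widetilde G$. The lifting theorem for coverings extends $f$ to $\Omega_P\setminus\widetilde G^{-1}(E)$. Riemann's second extension theorem then extends it to $\Omega_P$.

The identity $\Phi'\circ f=G$ persists. It shows that $f$ takes values in $\Omega_{P'}$ and is proper. If $F$ is unbranched too, the inverse germ extends as well, and the two extensions are mutually inverse.

**The criterion stated after Theorem 3.** Let $P$ be weighted homogeneous. The span of the functions $F_j-F_j(0)$ is invariant under the dilations, so it has a basis of weighted homogeneous polynomials. If $M_P$ contains no complex curve, the fibres of $F$ are finite. The common zero set of this basis is then finite and dilation invariant, so it is $\{0\}$. By homogeneity, $F$ is proper.

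Wherever $dF$ is injective, $\widetilde F$ is locally injective, and hence locally biholomorphic by normality. The algebraic set where $dF$ is not injective lies in $\{\det(P_{j\bar k})=0\}$. This proves the criterion.

**Part (b).** By hypothesis, $\widetilde F'$ ramifies along a hypersurface. At a generic point of it, $\widetilde F'$ has the local form $(t_1^d,t_2,\dots,t_n)$ with $d\ge2$. Rotation of $t_1$ gives a germ $g$ of order $d$ that fixes a hypersurface pointwise and satisfies $F'\circ g=F'$.

The map $(g(z),w)$ is a local self-equivalence of $M_{P'}$. If it does not extend to $\Omega_{P'}$, we are done. Otherwise $g$ is entire and $g^d=\mathrm{id}$.

Let $\delta_t$ denote the weighted dilations. The maps $g_t=\delta_t^{-1}g\delta_t$ satisfy $F'\circ g_t=F'$ and depend continuously on $t$. Since $F'$ has finite fibres, $g_t=g$. So $g$ commutes with the dilations and fixes $0$.

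The map
$$\chi=\frac1d\sum_{j=0}^{d-1}(dg_0)^{-j}\circ g^j$$
commutes with the dilations and has identity differential at $0$. It is therefore a weighted homogeneous polynomial automorphism, and it conjugates $g$ to $dg_0$. After a further linear change,
$$g=\operatorname{diag}(\eta,1,\dots,1),$$
with $\eta$ a primitive $d$-th root of unity.

Hence $F'(z)=F(z_1^d,z_2,\dots,z_n)$ for a proper polynomial map $F$. The polynomial $P=\langle F,F\rangle'$ is plurisubharmonic. The local equivalence $(z_1^{1/d},z_2,\dots,z_n,w)$ from $M_P$ to $M_{P'}$ does not extend to $\Omega_P$. ∎

## 7. Proof of Theorem 4

**Part (a).** By (D), the proper map $f$ is algebraic, and its Jacobian is not identically zero. Outside an algebraic hypersurface, all its branches are therefore locally biholomorphic. So $f$ extends biholomorphically across some point of $M_P$.

By properness, the extension sends $M_P$ into $M_{P'}$. Theorem 2 applies, and (4) holds on $\Omega_P$ by analytic continuation.

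If $X$ is not a cone, then $f=(\varphi(z),\mu w+g(z))$. The map $\varphi$ is entire and algebraic, hence polynomial.

**Part (b).** The condition is clearly sufficient. Conversely, let $f:\Omega_P\to\Omega_{P'}$ be biholomorphic. By (a), it is induced by a matrix $A$ as in (3). Put $v=A^{-1}e'$. We first reduce to the case $v\in\mathbb Ce$.

If $v\notin\mathbb Ce$, then §5 shows that $\kappa=[e,v]\ne0$. For a null vector $u$ and real $t$, put
$$S_u(t)\xi=\xi+2it[\xi,u]u.$$
The translation $\tau_t(z,w)=(z,w+t)$ of $\Omega_P$ is induced by $S_e(t)$. The automorphism $f^{-1}\circ\tau_{\varepsilon t}\circ f$ of $\Omega_P$ is induced by $S_v(t)$. We compute
$$S_e(t')S_v(t)e=(1-4tt'|\kappa|^2)e+2it\kappa v.$$
Choose $t,t'$ with $4tt'|\kappa|^2=1$. This gives an automorphism of $\Omega_P$ whose matrix sends $\mathbb Ce$ to $\mathbb Cv$. After composing $f$ with it, we may assume that $Ae\in\mathbb Ce'$.

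Step 3 of §5 now gives $f=(\varphi(z),\mu w+g(z))$, with $F'\circ\varphi=BF+b$. The same applies to $f^{-1}$. So $\varphi$ and its inverse are entire and algebraic, hence polynomial. Finally,
$$P'\circ\varphi-\mu P=2\operatorname{Re}\langle BF,b\rangle'+\langle b,b\rangle'$$
is pluriharmonic. Both $P$ and $P'$ are plurisubharmonic and not pluriharmonic, so $\mu>0$. ∎

## 8. The bounded realization

The same method applies to $\{|w|^2=Q(z)\}$, for example with $Q=1-P$. Write $|w|^2-Q=[\Psi,\Psi]$, where the form is nondegenerate and $\Psi$ is a polynomial map with linearly independent components.

**Theorem 7.** *Let $Q,Q'$ be real polynomials on $\mathbb C^n$, each having a zero at which its differential does not vanish. Let $f$ be a local biholomorphism from $\{|w|^2=Q,\ w\ne0\}$ to $\{|w|^2=Q',\ w\neq0\}$, defined near a Levi nondegenerate point. Then $\Psi'\circ f=hA\Psi$, where $h$ is holomorphic and nonvanishing, and $A$ is a linear isomorphism preserving the forms up to sign.*

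*Proof.* Repeat §4, shrinking $\Gamma$ so that $w$ and $w'$ do not vanish on it. We need Lemma 5 for covers of $\{w\ne0\}$, with
$$r=w\omega-Q(z,\zeta),\qquad \ell_\zeta=Q(z,\zeta)/w.$$
Include $\{w=0\}$ in $\Sigma$. Steps 2 and 3 of the lemma are unchanged, so it suffices to show that the good $\zeta$ are Zariski dense.

If the condition fails for a value $c\ne0$, then the graph $w=Q(z,\zeta)/c$ lies in $\Sigma$. Thus $Q(\cdot,\zeta)$ is a constant multiple of one of finitely many fixed polynomials. This confines $\zeta$ to a proper algebraic set. Otherwise $Q$ would equal $\pm|g|^2$ for a holomorphic polynomial $g$, and all its zeros would be critical.

For $c=0$, let $z_*$ be a noncritical zero of $Q$. Near $(z_*,\bar z_*)$, the manifold $\{Q(z,\zeta)=0\}$ projects submersively to both factors. So for $\zeta$ in a nonempty open set there is a $z$ with
$$Q(z,\zeta)=0,\qquad d_zQ(z,\zeta)\ne0,\qquad \{z\}\times\mathbb C\not\subset\Sigma.$$
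Thus $\ell_\zeta$ has a noncritical zero in $\mathcal U$. ∎

The hypothesis on $Q$ cannot be dropped. In $\mathbb C^2$, the map $(z,\sqrt w)$ sends a piece of $|w|^2=(1-|z|^2)^2$ to the sphere, although the two Hermitian forms have ranks 4 and 3.
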